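\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\dd}{\mathrm d}
\newcommand{\na}{\nabla}
\newcommand{\1}{\mathbf 1}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\title{A short proof of $L^p$ Wasserstein contraction\\ without global dissipativity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Monmarch\'e recently proved a dimension-free $L^p$ Wasserstein contraction for possibly degenerate diffusions whose drift contracts outside a ball and expands only slightly inside, provided the invariant measure puts some mass outside a larger ball. His proof goes through a reflection coupling, a $\mathcal W_1$ contraction and transport-entropy inequalities. We give a short proof based on a synchronous coupling with a stationary solution and on the Gaussian Poincar\'e inequality. It needs no lower bound on the noise, and the resulting rate is a rational function of the parameters. Separately, we give short proofs of the two other theorems of the same paper.
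\end{abstract}

\section{Introduction and main results}

\subsection{Motivation and earlier work}

Let $X$ be the diffusion on $\R^d$ given by
\begin{equation}\label{eq:SDE}
\dd X_t=b(X_t)\dd t+\sigma\dd B_t\,,
\end{equation}
where $b\in\mathcal C^1(\R^d,\R^d)$, $B$ is a Brownian motion and $\sigma$ is a constant, possibly singular, $d\times d$ matrix. Its semi-group is $(P_t)_{t\geqslant0}$, and $X^x$ is the solution started at $x$. All the $X^x$ are driven by the same $B$, that is, they are synchronously coupled. Given a cost $\omega$, let $\mathcal W_\omega(\nu,\mu)$ be the infimum of $\int\omega\,\dd\pi$ over the couplings $\pi$ of $\nu$ and $\mu$. The cost $|x-y|^p$ gives $\mathcal W_p^p$. We are interested in estimates of the form
\begin{equation}\label{eq:contraction}
\forall\nu,\mu\in\mathcal P_p(\R^d),\ \forall t\geqslant0,\qquad \mathcal W_p(\nu P_t,\mu P_t)\leqslant Ce^{-\lambda t}\mathcal W_p(\nu,\mu)\,,
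\end{equation}
where $\mathcal P_p(\R^d)$ is the set of laws with a finite moment of order $p$.

When the drift contracts only at large distances, reflection couplings settle the case $p=1$ in wide generality \cite{Eberle,Zimmer}. For $p>1$ they control a cost which is linear near the diagonal \cite{LuoWang}, and this does not give \eqref{eq:contraction}. The estimate \eqref{eq:contraction} was obtained for elliptic processes with large diffusivity in \cite{M23}. Very recently, Lu \cite{Lu} obtained it at every temperature for gradient drifts and isotropic noise, by way of uniform log-Sobolev and isoperimetric inequalities. Neither result allows a singular $\sigma$.

Degenerate noise is treated by Monmarch\'e in \cite{M26}. The main quantitative result of that paper, Theorem~9, gives \eqref{eq:contraction} with explicit constants independent of $d$. Its proof has three stages. A regularized reflection coupling first gives a $\mathcal W_1$ contraction. Transport-entropy inequalities along trajectories \cite{DGW} then bound the exponential moments of Lipschitz additive functionals. Finally, this is applied to a Lipschitz bound on the curvature, together with a hitting time argument.

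Our observation is that neither mixing nor long-time concentration is needed. It suffices to know that, from any starting point and over one fixed time interval, the process spends on average a definite fraction of its time outside the set $K$ where the drift may expand. To see why it does, couple $X^x$ synchronously with a stationary solution $Y$. While $X^x$ is near $K$, the distance $|X^x-Y|$ decreases at a positive mean speed, because $Y$ is on average away from $K$. But at such times this distance equals $\mathrm{dist}(Y,K)$ up to a bounded error, and the law of $\mathrm{dist}(Y,K)$ does not change. So $X^x$ cannot remain near $K$ for long.

The contributions of this note are the following.
\begin{enumerate}
\item We prove \cite[Theorem~9]{M26} by this argument, under fewer hypotheses (Theorems~\ref{thm:general} and~\ref{thm:main}). This is our main purpose.
\item The two other theorems of \cite{M26} play no role in that proof. Since they have their own interest, we also prove them briefly (Theorems~\ref{thm:cost} and~\ref{thm:FK}).
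\end{enumerate}
The statements occupy Sections~\ref{sec:main} and~\ref{sec:complements}. Section~\ref{sec:proofmain} contains the whole proof of the main result, and Section~\ref{sec:proofcomp} deals with the complements. No result of \cite{M26} is used.

\subsection{Settings and the main result}\label{sec:main}

Matrices carry the operator norm, $\mathcal B(0,r)$ is the closed Euclidean ball and $\nu(f)=\int f\dd\nu$. Given $\rho,D,a,\varsigma>0$ and $p\geqslant1$, set
\begin{equation}\label{eq:constants}
T=\frac{4(D+a)}{\rho a}\,,\qquad \alpha=\frac{a^2}{a^2+2\varsigma^2T}\,,\qquad \delta=\frac{\alpha}{8pT}\,.
\end{equation}

\begin{assumption}[Weak expansion on a compact set]\label{ass:main}
We have $|\sigma|\leqslant\varsigma$, and there is a non-empty compact set $K$ of diameter at most $D$ such that
\begin{equation}\label{eq:eta}
v\cdot\na b(x)v\leqslant\eta(x)|v|^2\qquad\forall x,v\in\R^d
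\end{equation}
with $\eta=\delta\1_K-\rho\1_{K^c}$. Moreover, writing $\varphi=\mathrm{dist}(\cdot,K)$, some invariant probability measure $\mu_\infty$ satisfies $\mu_\infty(\varphi)\in[2a,\infty]$.
\end{assumption}

\begin{theorem}\label{thm:general}
Under Assumption~\ref{ass:main}, for all $x,y\in\R^d$ and $t\geqslant0$,
\[\big(\E|X^x_t-X^y_t|^p\big)^{1/p}\leqslant2e^{-\delta t}|x-y|\,.\]
In particular, \eqref{eq:contraction} holds with $C=2$ and $\lambda=\delta$.
\end{theorem}

A linear change of variables then gives our main result.

\begin{theorem}\label{thm:main}
Let $\rho,S,M,q>0$, $S_2>S$ and $p\geqslant1$. Define $\delta$ by \eqref{eq:constants} with
\[D=2S\sqrt M\,,\qquad a=\frac{q(S_2-S)}{2\sqrt M}\,,\qquad\varsigma=M^{3/2}\,.\]
In any dimension $d$, let $Q$ be a symmetric positive definite matrix, and assume that $\max(|Q|,|Q^{-1}|,|\sigma|)\leqslant M$ and that, whenever $v\cdot Qv=1$,
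\[v\cdot Q\na b(x)v\leqslant\begin{cases}\delta&\text{if }|x|<S,\\-\rho&\text{if }|x|\geqslant S.\end{cases}\]
If an invariant probability measure satisfies $\mu_\infty(\mathcal B(0,S_2))\leqslant1-q$, then \eqref{eq:contraction} holds with $C=2M$ and $\lambda=\delta$.
\end{theorem}

\begin{remark}
Theorem~9 of \cite{M26} asserts that such explicit $\delta,C,\lambda$ exist when, in addition, Assumptions~\ref{ass:dec} and~\ref{ass:far} below hold with given bounds on their parameters. It is therefore contained in Theorem~\ref{thm:main}. The prefactor obtained in \cite[Proposition~8]{M26} involves the first moment of $\mu_\infty$, which may grow with $d$. No upper bound on a moment of $\mu_\infty$ enters our argument.
\end{remark}

\subsection{Two complementary results}\label{sec:complements}

The first complement is \cite[Theorem~7]{M26}, here with a rate that does not depend on $p$.

\begin{assumption}[Noise on one block of coordinates]\label{ass:dec}
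Write $x=(y,z)\in\R^n\times\R^m$ and $b=(b_1,b_2)$. There are $\rho_1,L_1,L_2,L_3,\theta>0$ and a matrix $\tilde\sigma$ such that $\sigma\sigma^T=\theta^2\mathrm{diag}(0,\mathrm{Id}_m)+\tilde\sigma\tilde\sigma^T$ and, for all $x,x'$,
\begin{align*}
(b_1(x)-b_1(x'))\cdot(y-y')&\leqslant-\rho_1|y-y'|^2+L_1|y-y'||z-z'|\,,\\
(b_2(x)-b_2(x'))\cdot(z-z')&\leqslant L_2|y-y'||z-z'|+L_3|z-z'|^2\,.
\end{align*}
\end{assumption}

\begin{assumption}[Contraction at large distances]\label{ass:far}
For some $\rho_2,S^*>0$ and some norm $\|x\|_Q=\sqrt{x\cdot Qx}$ with $Q$ symmetric, we have $(x-x')\cdot Q(b(x)-b(x'))\leqslant-\rho_2\|x-x'\|_Q^2$ whenever $\|x-x'\|_Q\geqslant S^*$.
\end{assumption}

\begin{theorem}\label{thm:cost}
Let Assumptions~\ref{ass:dec} and~\ref{ass:far} hold, $p\geqslant1$ and $\omega(x,x')=\max(|x-x'|,|x-x'|^p)$. Then
\[\mathcal W_\omega(\nu P_t,\mu P_t)\leqslant C_pe^{-\lambda t}\mathcal W_\omega(\nu,\mu)\qquad\forall\nu,\mu\in\mathcal P_p(\R^d),\ t\geqslant0\,,\]
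where $\lambda>0$ is an explicit function of $\rho_1,L_1,L_2,L_3,\theta,|Q|,|Q^{-1}|,\rho_2,S^*$, and $C_p$ is an explicit function of these parameters and $p$.
\end{theorem}

The second complement is \cite[Theorem~6]{M26}. For $\eta$ satisfying \eqref{eq:eta}, it concerns
\begin{equation}\label{eq:G}
G_p(x,t)=\E\exp\Big(p\int_0^t\eta(X_s^x)\dd s\Big)\,,\qquad G_p^*(t)=\sup_{x\in\R^d}G_p(x,t)\,.
\end{equation}
Let $\mathcal L$ be the extended generator, so that $u(X_t^x)-\int_0^t\mathcal Lu(X_s^x)\dd s$ is a martingale for all $x$ and all $u$ in its domain. Let $\mathcal D_+$ consist of the continuous $u>0$ in this domain for which $\mathcal Lu/u$ is bounded. For probability measures $\nu$ and bounded functions $V$, put
\[\mathcal I(\nu)=\sup_{u\in\mathcal D_+}\nu(-\mathcal Lu/u)\,,\qquad\mathcal J(V)=\sup_\nu\{\nu(V)-\mathcal I(\nu)\}\,.\]

\begin{assumption}[Regularity and irreducibility]\label{ass:reg}
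For $t>0$, the law of $X_t^x$ has full support and is continuous in $x$ for the total variation norm. The function $\eta$ is bounded and measurable, satisfies \eqref{eq:eta}, and $\eta(x)\leqslant-\rho<0$ for $|x|\geqslant R$.
\end{assumption}

In \cite{M26} the process is assumed smooth, hypoelliptic and controllable. This implies the first sentence of Assumption~\ref{ass:reg}. Indeed, controllability gives full support, H\"ormander's theorem gives a jointly continuous transition density \cite{IK}, and Scheff\'e's lemma applies.

\begin{theorem}\label{thm:FK}
Let Assumption~\ref{ass:reg} hold and $p\geqslant1$.
\begin{enumerate}
\item For every $R_0>0$, $|\ln G_p(x,t)-t\mathcal J(p\eta)|$ is bounded over $|x|\leqslant R_0$ and $t\geqslant0$.
\item For some $C>0$ and all $t\geqslant0$, $G_p^*(t)\leqslant Ce^{t\max(-p\rho,\mathcal J(p\eta))}$. If $b$ grows at most linearly, then also $G_p^*(t)\geqslant ce^{t\max(-p\rho',\mathcal J(p\eta))}$ for some $c>0$, where $\rho'=-\liminf_{|x|\to\infty}\eta(x)$.
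\end{enumerate}
\end{theorem}

\begin{remark}
In \cite{M26}, item 2 is printed with $\rho,\rho'$ in place of $p\rho,p\rho'$. Our upper bound implies the printed one. In the lower bound the factor $p$ is necessary: for $b(x)=-x$, $\sigma=\mathrm{Id}$ and $\eta=-1$, one has $\rho'=1$ and $G_p^*(t)=e^{-pt}$.
\end{remark}

\section{On the main result}\label{sec:proofmain}

We work under Assumption~\ref{ass:main}. By \eqref{eq:constants}, $\rho T\geqslant4$ and $\delta T\leqslant1/8$, so that $e^{2\delta T}\leqslant2$.

For a continuous path $w$ starting at $0$, the equation $x_t=x+\int_0^tb(x_s)\dd s+\sigma w_t$ is an ordinary differential equation for $x_t-\sigma w_t$. Since $b$ is $\mathcal C^1$ and $(x-y)\cdot(b(x)-b(y))\leqslant\delta|x-y|^2$, it has a unique global solution, which is $\mathcal C^1$ in $x$ and continuous in $w$ for locally uniform convergence. The choice $w=B$ gives $X^x$.

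\subsection{Two standard lemmas}

The first lemma is a weak form of the local Poincar\'e inequality \cite{BGL}. We derive it from the Gaussian Poincar\'e inequality, by which an $L$-Lipschitz function of a standard Gaussian vector has variance at most $L^2$.

\begin{lemma}\label{lem:var}
For all $x$ and $t\leqslant T$, $\varphi(X_t^x)$ is square integrable, with variance at most $2\varsigma^2T$.
\end{lemma}

\begin{proof}
By Gr\"onwall's lemma, the solutions started at $x$ and driven by two polygonal paths $w,w'$ satisfy $|x_t-x_t'|\leqslant\varsigma e^{\delta t}\int_0^t|\dot w_s-\dot w_s'|\dd s$. Let $w$ interpolate $B$ linearly on $n$ equal subintervals of $[0,t]$. Its increments are $\sqrt{t/n}\,\xi_i$, with $\xi=(\xi_1,\dots,\xi_n)$ standard Gaussian in $\R^{nd}$. Since $\varphi$ is $1$-Lipschitz, the Cauchy--Schwarz inequality shows that $\varphi(x_t)$ is a $\varsigma e^{\delta t}\sqrt t$-Lipschitz function of $\xi$. Its variance is thus at most $2\varsigma^2T$. Now let $n\to\infty$, applying Fatou's lemma to the formula $\mathrm{Var}\,U=\frac12\E(U-U')^2$, where $U'$ is an independent copy of $U$.
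\end{proof}

The second lemma is folklore. It spares us any integrability condition on $\mu_\infty$.

\begin{lemma}\label{lem:stat}
Let $U,U'$ be real random variables with the same law. If $Z\leqslant U-U'$ and the negative part $Z_-$ is integrable, then $\E Z\leqslant0$.
\end{lemma}

\begin{proof}
Truncate $U$ and $U'$ at $\pm N$. The difference of the truncations has mean zero and is at least $-Z_-$. Apply Fatou's lemma as $N\to\infty$.
\end{proof}

\subsection{The time spent outside $K$}

The next statement is the new ingredient. Its starting point, splitting a segment into its parts inside and outside $K$, is a familiar device, see e.g. \cite{BGG,M23}.

\begin{proposition}\label{prop:occupation}
For every $x\in\R^d$, $\displaystyle\frac1T\int_0^T\PP(X_t^x\notin K)\dd t\geqslant\frac\alpha2$.
\end{proposition}

\begin{proof}
Consider a segment $[y,y']$ with unit direction $v=(y'-y)/|y'-y|$. Its part in $K$ has length at most $D$. Its points at distance less than $\varphi(y)$ from $y$ lie outside $K$. Moreover,
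\begin{equation}\label{eq:triangle}
\varphi(y)-\varphi(y')\leqslant|y-y'|\leqslant\varphi(y)+D+\varphi(y')\,.
\end{equation}
Its part outside $K$ therefore has length at least $(\varphi(y)-\varphi(y'))_+$. Integrating \eqref{eq:eta} along the segment gives
\begin{equation}\label{eq:segment}
v\cdot(b(y')-b(y))\leqslant\delta D-\rho\big(\varphi(y)-\varphi(y')\big)_+\,.
\end{equation}

Write $X=X^x$, and let $Y$ be the solution driven by the same $B$, with $Y_0\sim\mu_\infty$ independent of $B$. The difference $X-Y$ is $\mathcal C^1$ in time. By \eqref{eq:segment}, $r_t=|X_t-Y_t|$ satisfies $\dot r_t\leqslant\delta D-\rho(\varphi(Y_t)-\varphi(X_t))_+$ for almost every $t$ (on $\{r=0\}$, $\dot r$ vanishes almost everywhere). For $0\leqslant s\leqslant t\leqslant T$, using $\delta T\leqslant1$ and then \eqref{eq:triangle}, we get
\begin{align*}
\rho\int_s^t\big(\varphi(Y_u)-\varphi(X_u)\big)_+\dd u&\leqslant D+r_s-r_t\\
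&\leqslant2D+\varphi(X_s)+\varphi(X_t)+\varphi(Y_s)-\varphi(Y_t)\,.
\end{align*}
Put $\ell(t)=\E\varphi(X_t)$, which is finite by Lemma~\ref{lem:var}, and take expectations. Since $Y$ is stationary, the last difference drops out by Lemma~\ref{lem:stat}, and $\E\varphi(Y_u)\geqslant2a$. Hence
\[\rho\int_s^t\big(2a-\ell(u)\big)_+\dd u\leqslant2D+\ell(s)+\ell(t)\,.\]

Let $I=\{t\in[0,T]:\ell(t)\leqslant a\}$. For $s\leqslant t$ in $I$, the last inequality bounds the Lebesgue measure of $I\cap[s,t]$ by $2(D+a)/(\rho a)=T/2$. So $I$ has measure at most $T/2$. For $t\in[0,T]\setminus I$, since $\varphi$ vanishes on $K$, the Cauchy--Schwarz inequality and Lemma~\ref{lem:var} give
\[\PP(X_t\notin K)\geqslant\frac{\ell(t)^2}{\E[\varphi(X_t)^2]}\geqslant\frac{\ell(t)^2}{\ell(t)^2+2\varsigma^2T}\geqslant\alpha\,.\qedhere\]
\end{proof}

\subsection{Proof of Theorems~\ref{thm:general} and~\ref{thm:main}}

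\begin{proof}[Proof of Theorem~\ref{thm:general}]
We begin with the usual reduction to \eqref{eq:G}, as in \cite{CFG,M26}. The Jacobian $J_t=\na_xX_t^x$ solves $\dot J_t=\na b(X_t^x)J_t$ with $J_0=\mathrm{Id}$, so that $|J_t|\leqslant\exp\int_0^t\eta(X_s^x)\dd s$. Integrating from $x$ to $y$ and using Jensen's inequality,
\[\E|X_t^x-X_t^y|^p\leqslant G_p^*(t)|x-y|^p\,.\]

Let $A\in[0,1]$ be the fraction of $[0,T]$ that $X^x$ spends outside $K$. Then
\[p\int_0^T\eta(X_s^x)\dd s\leqslant p\delta T-p\rho TA\leqslant\frac\alpha8-A\,.\]
We have $e^{-A}\leqslant1-A/2$, and $\E A\geqslant\alpha/2$ by Proposition~\ref{prop:occupation}. Thus
\[G_p^*(T)\leqslant e^{\alpha/8}(1-\alpha/4)\leqslant e^{-\alpha/8}=e^{-p\delta T}\,.\]
By the Markov property $G_p^*$ is submultiplicative, and $G_p^*(s)\leqslant e^{p\delta s}$ because $\eta\leqslant\delta$. For $t=nT+s$ with $0\leqslant s<T$, it follows that
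\[G_p^*(t)^{1/p}\leqslant e^{-\delta nT+\delta s}\leqslant e^{2\delta T}e^{-\delta t}\leqslant2e^{-\delta t}\,.\]
This is the first claim. Integrating its $p$-th power against a coupling of $\nu$ and $\mu$ gives \eqref{eq:contraction}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The process $Q^{1/2}X$ has drift $Q^{1/2}b(Q^{-1/2}\,\cdot)$ and noise matrix $Q^{1/2}\sigma$, of norm at most $\varsigma$. This drift satisfies \eqref{eq:eta} with $K=Q^{1/2}\mathcal B(0,S)$, whose diameter is at most $D$. If $|x|>S_2$, then $\varphi(Q^{1/2}x)\geqslant(S_2-S)/\sqrt M$. So the mean of $\varphi$ under the image of $\mu_\infty$ is at least $2a$, and Theorem~\ref{thm:general} applies. Returning to $X$ costs a factor $|Q^{1/2}||Q^{-1/2}|\leqslant M$.
\end{proof}

\section{On the complementary results}\label{sec:proofcomp}

\subsection{Proof of Theorem~\ref{thm:cost}}

As in \cite{Eberle,Zimmer,M26}, we use a concave function of a weighted $\ell^1$ distance. Two choices shorten the proof. The strength of the reflection is proportional to the gap in $z$, so that no regularization is needed. Large distances are handled by pauses of fixed duration, so that no second cost function is needed.

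Let $k=2L_2/\rho_1$ and $N(y,z)=k|y|+|z|$. The ratio of any two of the norms $|\cdot|$, $\|\cdot\|_Q$ and $N$ is at most $\gamma=\max(k,k^{-1})\sqrt{2\max(|Q|,|Q^{-1}|)}$. Set
\begin{gather*}
R=\gamma S^*\,,\qquad T_0=\frac{\ln(2\gamma^2)}{\rho_2}\,,\qquad L=kL_1+L_3+\frac{\rho_1}2\,,\\
f(r)=\int_0^r\exp\Big(-\frac{L^2s^2}{\rho_1\theta^2}\Big)\dd s\,,\qquad
\lambda=\min\Big(\rho_2,\ \frac{\rho_1}4f'(2R),\ \frac1{T_0}\ln\frac{f(2R)}{f(R)}\Big)\,.
\end{gather*}
Note that $f'(2R)r\leqslant f(r)\leqslant r$ on $[0,2R]$. For a coupling $(X,X')$, write $\Delta=X-X'=(\Delta^y,\Delta^z)$ and $r=N(\Delta)$.

\medskip\noindent\textbf{Step 1. Synchronous phases.} With identical noises, Assumption~\ref{ass:far} gives
\begin{equation}\label{eq:sync}
\|\Delta_t\|_Q\leqslant\max\big(S^*,e^{-\rho_2t}\|\Delta_0\|_Q\big)\,.
\end{equation}
In particular, if $r_0=2R$, then $r_t\leqslant2\gamma^2R$ for all $t$, and $r_{T_0}\leqslant R$.

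\medskip\noindent\textbf{Step 2. Reflection phases.} For $r>0$, let $\zeta=\Delta^z/(2r)$, so that $|\zeta|\leqslant1/2$. Take independent Brownian motions $\beta,B',B''$ in $\R,\R^m,\R^d$. Drive $X$ (sign $+$) and $X'$ (sign $-$) by the noises
\[\tilde\sigma\dd B''+\theta\big(0,\ \pm\zeta\dd\beta+(\mathrm{Id}_m-\zeta\zeta^T)^{1/2}\dd B'\big)\,.\]
Both have bracket $\sigma\sigma^T\dd t$. By L\'evy's theorem, each process evolves as \eqref{eq:SDE}, and so does not explode. The coefficients are locally Lipschitz off the diagonal, so the pair is well defined until $r$ vanishes.

The component $\Delta^y$ is $\mathcal C^1$, and $\dd\Delta^z=(b_2(X)-b_2(X'))\dd t+\theta r^{-1}\Delta^z\dd\beta$. Let $\mathcal E>0$ be the stochastic exponential of $\int\theta r^{-1}\dd\beta$. Then $\Delta^z/\mathcal E$ is $\mathcal C^1$, with derivative $(b_2(X)-b_2(X'))/\mathcal E$. Put $u=|\Delta^z|/r$. The product rule for $|\Delta^z|=\mathcal E|\Delta^z/\mathcal E|$ and Assumption~\ref{ass:dec} give
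\[\dd|\Delta^y|\leqslant(-\rho_1|\Delta^y|+L_1|\Delta^z|)\dd t\,,\qquad\dd|\Delta^z|\leqslant(L_2|\Delta^y|+L_3|\Delta^z|)\dd t+\theta u\dd\beta\,,\]
where the inequalities concern the drifts. Therefore
\[\dd r\leqslant\Big(-\frac{\rho_1}2+Lu\Big)r\dd t+\theta u\dd\beta\leqslant\Big(-\frac{\rho_1}4+\frac{L^2u^2}{\rho_1}\Big)r\dd t+\theta u\dd\beta\,.\]
Since $\theta^2f''(r)/2=-L^2rf'(r)/\rho_1$, the terms in $u^2$ cancel in It\^o's formula. As long as $0<r\leqslant2R$,
\begin{equation}\label{eq:ito}
\dd f(r)\leqslant-\frac{\rho_1}4rf'(r)\dd t+\theta uf'(r)\dd\beta\leqslant-\lambda f(r)\dd t+\theta uf'(r)\dd\beta\,.
\end{equation}

\medskip\noindent\textbf{Step 3. Alternating the phases.} Suppose $r_0\leqslant R$. Run a reflection phase until $r$ hits $0$ or $2R$. In the first case, keep the processes equal from then on. In the second, run a synchronous phase of duration $T_0$, which brings $r$ back to $[0,R]$, and start again. A bounded time interval contains finitely many phases.

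Let $H_t=e^{\lambda t}f(r_t)$, except during a synchronous phase $[\tau,\tau+T_0)$, where we freeze $H_t=e^{\lambda\tau}f(2R)$. At the end of such a phase $H$ can only jump down, because $e^{\lambda T_0}f(R)\leqslant f(2R)$. With \eqref{eq:ito}, this shows that $H$ is a supermartingale. By Step~1, at all times $r_t\leqslant2\gamma^2R$ and $e^{\lambda t}r_t\leqslant cH_t$, where $c=\gamma^2e^{\lambda T_0}/f'(2R)$. Hence $\E r_t\leqslant ce^{-\lambda t}r_0$. As $|\Delta_t|\leqslant\gamma r_t\leqslant2\gamma^3R$, we obtain
\begin{equation}\label{eq:near}
\E\omega(X_t,X_t')\leqslant c_pe^{-\lambda t}r_0\,,\qquad c_p=\gamma c\max(1,2\gamma^3R)^{p-1}\,.
\end{equation}

For arbitrary starting points $x,x'$, first use identical noises up to $t_0=\rho_2^{-1}\ln_+(\|x-x'\|_Q/S^*)$. By \eqref{eq:sync}, $\omega(X_t,X_t')\leqslant\gamma^{2p}e^{-\lambda t}\omega(x,x')$ for $t\leqslant t_0$, and $r_{t_0}\leqslant\min(R,\gamma^2e^{-\lambda t_0}|x-x'|)$. Apply \eqref{eq:near} from time $t_0$ and integrate over a coupling of $\nu$ and $\mu$. This proves the theorem with $C_p=\max(\gamma^{2p},\gamma^2c_p)$.\qed

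\subsection{Proof of Theorem~\ref{thm:FK}}

In \cite{M26}, item 1 is extracted from the proof of the large deviation principle of Ferr\'e and Stoltz \cite{FS}. We keep their weighted space, principal eigenfunction and Doob transform, but need neither Harris' theorem nor convex duality. Step~4 is the argument of \cite{M26}. We use the Krein--Rutman theorem \cite{KR}: if a compact positive operator on a Banach lattice has a positive spectral radius, then this radius is an eigenvalue with a non-negative eigenvector.

Write $V=p\eta$ and $F_tg(x)=\E[g(X_t^x)\exp\int_0^tV(X_s^x)\dd s]$, so that $G_p(\cdot,t)=F_t1$.

\medskip\noindent\textbf{Step 1. An eigenfunction.} Integrating \eqref{eq:eta} from $0$ to $x$ gives $x\cdot b(x)\leqslant-\rho|x|^2+C|x|$. For small $\varepsilon>0$, $W=e^{\varepsilon|x|^2}$ thus satisfies $\mathcal LW/W\to-\infty$ at infinity. So for each $A>0$ there is $C_A$ with $P_tW\leqslant e^{-At}W+C_A$ for all $t\geqslant0$.

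Fix $t>0$. By this bound, the functions $F_tg$ with $|g|\leqslant W$ are locally bounded and $o(W)$ at infinity, uniformly in $g$. They are also locally equicontinuous. Indeed, for small $s>0$, we have $|F_tg-P_sF_{t-s}g|\leqslant CsW$ and $|F_{t-s}g|\leqslant sW+C_s$. Truncating $F_{t-s}g$ at $\pm C_s$ gives a function $\tilde g$ with $|F_tg-P_s\tilde g|\leqslant C'sW$, where $C'$ does not depend on $s$ or $g$. For fixed $s$, the functions $P_s\tilde g$ are equicontinuous by Assumption~\ref{ass:reg}.

By the Arzel\`a--Ascoli theorem, $F_1$ is compact on the space of measurable functions normed by $\sup|g|/W$. Its spectral radius, denoted $e^\Lambda$, is positive since $F_n1\geqslant e^{-n\|V\|_\infty}$. Let $h_0\geqslant0$ be a Krein--Rutman eigenvector, and put
\[\bar F_t=e^{-\Lambda t}F_t\,,\qquad h=\int_0^1\bar F_sh_0\,\dd s\,.\]
The integrand is $1$-periodic in $s$, so $\bar F_th=h$ for all $t$. Both $h_0$ and $h$ lie in the range of $F_1$, so they are continuous and $o(W)$. Finally, $h>0$ because the transition laws have full support.

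\medskip\noindent\textbf{Step 2. Two-sided bounds.} Since $\bar F_1W=o(W)$ and $h$ is positive and continuous, $\bar F_1W\leqslant W/2+ch$ for some $c$. By iteration, $\bar F_nW\leqslant W+2ch$. Hence, for some $C_0$ and all $t\geqslant0$,
\[\bar F_t1\leqslant\bar F_tW\leqslant C_0W\,.\]
Conversely, for every $\kappa>0$ we have $h\leqslant\kappa W+C_\kappa$. Applying $\bar F_t$ gives $h\leqslant\kappa C_0W+C_\kappa\bar F_t1$. On a given ball, choose $\kappa$ so that $\kappa C_0W\leqslant h/2$. Then $\bar F_t1\geqslant h/(2C_\kappa)$ on this ball. This proves item 1 with $\Lambda$ in place of $\mathcal J(V)$.

\medskip\noindent\textbf{Step 3. The variational formula.} Duhamel's formula for $\bar F_th=h$ reads $P_th=h+\int_0^tP_s((\Lambda-V)h)\dd s$. So $h\in\mathcal D_+$ and $\mathcal Lh/h=\Lambda-V$. Taking $u=h$ in the definition of $\mathcal I$ gives $\mathcal J(V)\leqslant\Lambda$.

The Markov semi-group $\hat P_tg=\bar F_t(hg)/h$ is Feller by Step~1. It satisfies $\hat P_t(W/h)\leqslant C_0W/h$, and $W/h\to\infty$ at infinity. By the Krylov--Bogoliubov argument, it has an invariant probability measure $\nu$. Start $X$ from $\nu$, and let $\hat\PP$ have density $h(X_1)h(X_0)^{-1}\exp\int_0^1(V-\Lambda)(X_s)\dd s$. Under $\hat\PP$, $X_s\sim\nu$ for all $s\leqslant1$.

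Take $u\in\mathcal D_+$, and set $g=-\mathcal Lu/u$ and $\psi=\ln(u/h)$. The process $u(X_t)\exp\int_0^tg(X_s)\dd s$ is a positive local martingale, so
\[\hat\E e^\Xi\leqslant1\,,\qquad\text{where}\quad\Xi=\psi(X_1)-\psi(X_0)+\int_0^1(g-V+\Lambda)(X_s)\dd s\,.\]
The inequality $\Xi\leqslant e^\Xi-1$ can be written
\[1-e^\Xi+\int_0^1(g-V+\Lambda)(X_s)\dd s\leqslant\psi(X_0)-\psi(X_1)\,.\]
Lemma~\ref{lem:stat}, applied under $\hat\PP$, gives $\nu(g)\leqslant\nu(V)-\Lambda$. Since $u$ is arbitrary, $\mathcal I(\nu)\leqslant\nu(V)-\Lambda$, and so $\mathcal J(V)\geqslant\Lambda$.

\medskip\noindent\textbf{Step 4. The supremum over $x$.} Let $\tau$ be the hitting time of $\mathcal B(0,R)$. The strong Markov property and item 1 give, for some $C\geqslant1$,
\[G_p(x,t)\leqslant\E\big[e^{-p\rho t}\1_{\tau>t}+Ce^{-p\rho\tau+\Lambda(t-\tau)}\1_{\tau\leqslant t}\big]\leqslant Ce^{t\max(-p\rho,\Lambda)}\,.\]
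Item 1 also gives $G_p^*(t)\geqslant ce^{\Lambda t}$. If $b$ grows at most linearly, Gr\"onwall's lemma for $X^x-\sigma B$ shows that $\inf_{s\leqslant t}|X_s^x|\to\infty$ almost surely as $|x|\to\infty$. Fatou's lemma then yields $G_p^*(t)\geqslant e^{-p\rho't}$.\qed

\section{Conclusion}

In Theorem~\ref{thm:main}, all that is required of the noise, apart from an upper bound, is already expressed by the condition on $\mu_\infty$. The proof suggests two questions.
\begin{enumerate}
\item The bound on $|\sigma|$ serves only in Lemma~\ref{lem:var}. Can $\delta$ be chosen independently of it?
\item The boundedness of $K$ enters through \eqref{eq:triangle} and \eqref{eq:segment}. Is there an analogue of Proposition~\ref{prop:occupation} for cylinders $\mathcal B(0,S)\times\R^m$, which arise in the kinetic and colored noise models of \cite{M26}?
\end{enumerate}

\end{document}
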